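\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\T}{\mathsf{T}_{\le 2}}
\newcommand{\Glow}{\Gamma_{\mathrm{low}}}
\newcommand{\Gup}{\Gamma_{\mathrm{up}}}

\begin{document}

\title{Higher holonomies: a comparison by Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

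\begin{abstract}
Arias Abad and Sch\"atz proved that the $2$-dimensional holonomy of a flat superconnection, defined by iterated integrals, agrees with the surface holonomy of the underlying $2$-connection. We give a short proof of their theorem. Both holonomies are integrals over the square of one function, multiplied on either side by ordinary parallel transports. The classical formula for the difference of two transports and a change in the order of integration show that they differ by an explicit coboundary.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof that two notions of parallel transport along surfaces agree. The first goes back to Baez-Schreiber \cite{BaezS}, Faria Martins-Picken \cite{Picken} and Schreiber-Waldorf \cite{SW}. A cochain complex $(V,\partial)$ determines a Lie crossed module $\GL(V)$ with infinitesimal version $\gl(V)$. By solving a differential equation one obtains a map
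\[\Hol:\Flat(M,\gl(V))\to \Rep(\pi_{\le 2}(M),\GL(V))\]
from flat $2$-connections on a manifold $M$ to representations of its fundamental $2$-groupoid.

The second notion is due to Igusa \cite{I} and was developed by Block-Smith \cite{BS} and Arias Abad-Sch\"atz \cite{AS}. Here a flat superconnection attaches a series of iterated integrals to every simplex in $M$, and the result is a map
\[\int:\Rep_\infty(TM,V)\to\Rep_\infty(\pi_\infty(M),V).\]
Arias Abad and Sch\"atz \cite{AS2} introduced truncations $\T$, which discard the data of dimension greater than two, and proved the following.

\begin{theorem*}
For every smooth manifold $M$ and every finite dimensional cochain complex $(V,\partial)$ there is a commutative square
\[
\xymatrix{
\Rep_\infty(TM,V)\ar[rr]^{\int} \ar[d]_{\T} && \Rep_\infty(\pi_\infty(M),V)\ar[d]^{\T}\\
\Flat(M,\gl(V)) \ar[rr]_{\Hol} && \Rep(\pi_{\le 2}(M),\GL(V)).}
\]
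\end{theorem*}

The difficulty is that the two constructions sweep out a square by different families of paths. The argument of \cite[\S4.3]{AS2}, which is the only earlier proof we know of, first uses the homotopy invariance of both constructions to push a $2$-path into one half of the square. It then joins the two families by the flow of a discontinuous vector field, applies Stokes' theorem on $\Delta_k\times I\times I$ for all $k$, and cancels terms between consecutive values of $k$.

We leave both families as they are and subtract the two integrals. The curvature formula for the difference of two parallel transports produces two terms, each an integral over pairs of points of the square. The observation behind this note is that the two domains of integration are the same set, and that the same parallel transports occur in both integrands. The Leibniz rule then identifies the difference as $[\partial,W]$, where $W$ is a single integral over this set (Proposition \ref{key}). The proof starts from the defining formulas. It uses neither the homotopy invariance nor the composition laws of either construction.

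Several ingredients are known, and are proved here for completeness. Lemma \ref{green} is a form of the classical non-abelian Stokes formula, see \cite{Schl,Broda}. The use of parallel transport to sum iterated integrals, as in Lemma \ref{simplex}, is standard, see \cite{I} and the recent work of Holtrop-Pedregal \cite{HP}. Lemma \ref{surface} can be found in \cite{AC,CFM,AS2}. That the discrepancy is a coboundary involving two copies of the $2$-form is already visible in the last step of \cite{AS2}. The closest relative of our argument is the non-abelian Fubini theorem of Faria Martins-Picken \cite[Theorem 2.29]{FMPcube}, which uses the crossed module identities to compare the horizontal and the vertical sweep of a square.

\begin{conventions}
Throughout, $(V,\partial)$ is a real cochain complex of finite total dimension. Commutators are graded, and products in $\Omega(M)\otimes\End(V)$ obey the Koszul sign rule.

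We put $I=[0,1]$ and $\Delta_k=\{1\ge t_1\ge\dots\ge t_k\ge 0\}$, so that $\Delta_2$ is the half of $I^2$ below the diagonal. Points of $I^2$ are written $p=(t,s)$, and $dp$ is Lebesgue measure. We set $o=(0,0)$ and $e=(1,1)$, and write $p\le q$ if this inequality holds in both coordinates.

Paths $\gamma:I\to M$ and squares $\Gamma:I^2\to M$ are piecewise smooth. We only use that they are Lipschitz; derivatives and differential equations are understood almost everywhere. The reverse of $\gamma$ is denoted by $\gamma^{-1}$, and $\Gamma_s$ is the path $t\mapsto\Gamma(t,s)$.
\end{conventions}

\section{Holonomies of superconnections}

We begin with ordinary parallel transport, and then use it to sum the series which defines the holonomy of a $2$-simplex.

\subsection{Parallel transport in a square}\label{s:transport}

Let $A$ be a $1$-form on $M$ with values in the degree zero cochain maps $V\to V$, and let $F=dA+A\wedge A$ be its curvature. For a path $\gamma$ put $a(t)=A(\dot\gamma(t))$ and
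\begin{equation}\label{dyson}
U_\gamma(x,y)=\id+\sum_{n\ge1}\ \int_{x\le t_1\le\dots\le t_n\le y}a(t_1)\cdots a(t_n)\,dt_1\cdots dt_n .
\end{equation}
These operators commute with $\partial$ and satisfy $\partial_yU_\gamma=U_\gamma\,a(y)$ and $\partial_xU_\gamma=-a(x)\,U_\gamma$. The transport $U(\gamma):=U_\gamma(0,1)$ does not depend on the parametrization, it takes concatenations to products read from left to right, and $U(\gamma^{-1})=U(\gamma)^{-1}$.

\begin{definition}\label{LHD}
Let $\Gamma$ be a square in $M$. We write $\langle p_0,\dots,p_k\rangle$ for the transport $U$ along the image under $\Gamma$ of the polygonal path through $p_0,\dots,p_k\in I^2$. For $p=(t,s)$, $q=(t',s')$ and $m=\max\{t,s\}$ we set
\[
L(p)=\langle o,(0,s),p\rangle,\qquad H(p,q)=\langle p,(t',s),q\rangle,\qquad D(p)=\langle p,(m,m),e\rangle .
\]
The function $F(\partial_t\Gamma,\partial_s\Gamma)$ on $I^2$ is denoted by $f$.
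\end{definition}

Thus $L$ starts along the left side, $H$ starts horizontally, and $D$ ends along the diagonal.

\begin{lemma}\label{green}
For every $q\in I^2$, respectively every $p\in I^2$, one has
\begin{align}
H(o,q)-L(q)&=\int_{\{p\,\in I^2:\ p\le q\}}L(p)\,f(p)\,H(p,q)\,dp,\label{rect}\\
H(p,e)-D(p)&=\int_{\{q\,\in\Delta_2:\ p\le q\}}H(p,q)\,f(q)\,D(q)\,dq.\label{trap}
\end{align}
\end{lemma}

\begin{proof}
In (\ref{rect}) we may take $q=e$, by rescaling the rectangle. Suppose first that $\Gamma$ is smooth. Write $\Gamma^*A=A_1dt+A_2ds$ and $U_s=U_{\Gamma_s}$. Since $\partial_sA_1=\partial_tA_2+[A_1,A_2]-f$, variation of constants gives
\begin{align*}
\partial_sU_s(0,1)&=\int_0^1U_s(0,t)\,(\partial_sA_1)\,U_s(t,1)\,dt\\
&=\int_0^1\partial_t\big(U_s(0,t)\,A_2\,U_s(t,1)\big)\,dt-\int_0^1U_s(0,t)\,f\,U_s(t,1)\,dt .
\end{align*}
The first term in the last line is $U_s(0,1)A_2(1,s)-A_2(0,s)U_s(0,1)$. In the derivative of the product $\langle o,(0,s)\rangle\,U_s(0,1)\,\langle(1,s),e\rangle$ it cancels against the derivatives of the outer factors. Hence
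\[
\frac{d}{ds}\langle o,(0,s),(1,s),e\rangle=-\int_0^1L(p)\,f(p)\,H(p,e)\,dt ,
\]
and integration over $s\in I$ gives (\ref{rect}).

If $\Gamma$ is only Lipschitz, embed $M$ as a closed submanifold of a Euclidean space and extend $A$ to that space. Compose $\Gamma$ with the nearest point projection $\mathbb{R}^2\to I^2$ and replace $I^2$ by $[-1,2]^2$; this changes neither side of the identity. The mollifications of this map converge uniformly. Their first derivatives are uniformly bounded and converge almost everywhere, both in the large square and along its sides, near which the map depends on one variable only. The identity passes to the limit by dominated convergence.

We turn to (\ref{trap}), with $p=(t,s)$. If $t<s$, it follows from the identity for the point $(s,s)$ on multiplying from the left by $\langle p,(s,s)\rangle$. If $t=1$, both sides vanish. So let $s\le t<1$. The domain of integration is then a trapezoid, which we parametrize by
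\[
\phi:I^2\to\Delta_2,\qquad \phi(u,v)=\big(x,\ s+u(x-s)\big),\quad\text{where } x=t+v(1-t).
\]
This is an orientation reversing diffeomorphism between the interiors. If $q=\phi(r)$, the transports $L(r)$ and $H(r,e)$ of the square $\Gamma\circ\phi$ are the transports $H(p,q)$ and $D(q)$ of $\Gamma$. Therefore (\ref{rect}) for $\Gamma\circ\phi$, at the corner $e$, is (\ref{trap}) multiplied by $-1$.
\end{proof}

\subsection{The holonomy of a $2$-simplex}

We use the definitions and signs of \cite[\S2]{AS2}.

\begin{definition}
A flat superconnection on $M$ with values in $(V,\partial)$ is a sum $\alpha=\alpha^1+\alpha^2+\cdots$ of forms $\alpha^i\in\Omega^i(M,\End^{1-i}(V))$ such that
\begin{equation}\label{flat}
[\partial,\alpha^n]+d\alpha^{n-1}+\sum_{i+j=n}\alpha^i\wedge\alpha^j=0\qquad(n\ge1),
\end{equation}
where $\alpha^0=0$ and $[\partial,-]$ acts on the values. The set of these is $\Rep_\infty(TM,V)$.
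\end{definition}

By the equation for $n=1$, the form $A=\alpha^1$ is of the kind considered in \S\ref{s:transport}. Given a square $\Gamma$, the equation for $n=2$ shows that
\begin{equation}\label{b}
b:=-\alpha^2(\partial_t\Gamma,\partial_s\Gamma):I^2\to\End^{-1}(V)\qquad\text{satisfies}\qquad[\partial,b]=f .
\end{equation}

The integration map of \cite{I,BS,AS} sends $\alpha$ to an element $\beta=\int\alpha$ of the set $\Rep_\infty(\pi_\infty(M),V)$ of representations up to homotopy of the smooth singular simplicial set of $M$. It consists of operators $\beta^n(\sigma)\in\End^{1-n}(V)$, one for each $n$-simplex $\sigma$, and only the definitions of the first two components matter here. The first is $\beta^1(\gamma)=U(\gamma)$. The second involves Igusa's map $\Theta:I^2\to\Delta_2$,
\[
\Theta(t,s)=\begin{cases}(\max\{s,1-2t\},\,1-2t)&\text{for }t\le 1/2,\\ (2s(1-t),\,0)&\text{for }t\ge1/2.\end{cases}
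\]
Put $k=m+n+1$, orient $\Delta_k\times I$ by $dt_1\cdots dt_k\,ds$, and let $\theta_i(t_1,\dots,t_k,s)=\sigma(\Theta(t_i,s))$. Then
\begin{equation}\label{series}
\beta^2(\sigma)=\sum_{m,n\ge0}(-1)^{k}\int_{\Delta_k\times I}\theta_1^*\alpha^1\cdots\theta_m^*\alpha^1\ \theta_{m+1}^*\alpha^2\ \theta_{m+2}^*\alpha^1\cdots\theta_k^*\alpha^1 ,
\end{equation}
where juxtaposition denotes the wedge product.

A square $\Gamma$ has two halves, the $2$-simplices $\Glow(t,s)=\Gamma(t,s)$ and $\Gup(t,s)=\Gamma(s,t)$. In \cite{AS2} they are called $\Gamma_b$ and $\Gamma_a$.

\begin{lemma}\label{simplex}
For every square $\Gamma$ in $M$,
\[
\beta^2(\Glow)=\int_{\Delta_2}H(o,p)\,b(p)\,D(p)\,dp,\qquad
\beta^2(\Gup)=-\int_{I^2\setminus\Delta_2}L(p)\,b(p)\,D(p)\,dp .
\]
\end{lemma}

\begin{proof}
Take $\sigma=\Glow$ and put
\[\Sigma(t,s)=\sigma(\Theta(1-t,s)),\qquad a_s(t)=\alpha^1(\partial_t\Sigma),\qquad c_s(t)=\alpha^2(\partial_t\Sigma,\partial_s\Sigma).\]
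In (\ref{series}) the $i$-th factor has to supply $dt_i$, so $ds$ comes from $\alpha^2$. Moving $ds$ past the last $n$ one-forms costs a sign $(-1)^n$, and so does moving the odd endomorphism part of $\alpha^2$ past them. The substitution $t_i\mapsto1-t_i$ changes the sign of each of the $k$ coefficients, which absorbs $(-1)^k$. The term indexed by $(m,n)$ is therefore
\[
\int_0^1\!\int_{0\le t_1\le\dots\le t_k\le1}a_s(t_1)\cdots a_s(t_m)\,c_s(t_{m+1})\,a_s(t_{m+2})\cdots a_s(t_k)\,dt_1\cdots dt_k\,ds .
\]
The integral of the norm is at most $C^k/k!$ for some constant $C$. So we may fix $t=t_{m+1}$ and sum over $m$ and $n$ by means of (\ref{dyson}):
\[
\beta^2(\sigma)=\int_{I^2}U_{\Sigma_s}(0,t)\,c_s(t)\,U_{\Sigma_s}(t,1)\,dt\,ds .
\]
The path $t\mapsto\Theta(1-t,s)$ is the polygon through $o$, $(s,0)$, $(s,s)$, $e$. Its first and last legs lie in fixed edges of $\Delta_2$, so $c_s(t)$ vanishes on them. The middle legs consist of the points $p=(s,2t-1)$ and sweep out $\Delta_2$ once. There $c_s(t)\,dt\,ds=b(p)\,dp$, and the two transports are $H(o,p)$ and $D(p)$. This proves the first formula.

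For the second, apply the first to the square $(t,s)\mapsto\Gamma(s,t)$. Reflection in the diagonal turns $H(o,-)$ into $L$, preserves $D$, and changes the sign of $b$.
\end{proof}

\section{Holonomies of $2$-connections}

\subsection{The crossed module of a complex}

We recall the crossed modules $\gl(V)$ and $\GL(V)$ of Faria Martins-Picken \cite{FariaPicken}, with the conventions of \cite[\S3.1]{AS2}. Let $\gl^0(V)$ be the algebra of degree zero cochain maps of $V$, and let
\[\pi:\End^{-1}(V)\to\gl^{-1}(V):=\End^{-1}(V)/[\partial,\End^{-2}(V)]\]
be the projection. It is a map of $\gl^0(V)$-bimodules. The differential crossed module $\gl(V)$ is $[\partial,-]:\gl^{-1}(V)\to\gl^0(V)$, with the action $\rhd$ given by the commutator.

The group $\GL^0(V)$ consists of the invertible elements of $\gl^0(V)$. The group $\GL^{-1}(V)$ is the open set of those $h\in\gl^{-1}(V)$ for which $\id+[\partial,h]$ is invertible, with unit $0$ and product
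\[h_1\ast h_2=h_1+h_2+h_1[\partial,h_2].\]
The homomorphism $h\mapsto\id+[\partial,h]$ and the action by conjugation make this pair of groups into the crossed module $\GL(V)$. Note that left translation by $h$ has differential $\xi\mapsto\xi+h[\partial,\xi]$.

\begin{definition}
A $2$-connection with values in $\gl(V)$ consists of forms $A\in\Omega^1(M,\gl^0(V))$ and $B\in\Omega^2(M,\gl^{-1}(V))$ such that $[\partial,B]$ is the curvature $F$ of $A$. Those which also satisfy $dB+A\wedge^{\rhd}B=0$ form the set $\Flat(M,\gl(V))$.
\end{definition}

\subsection{The holonomy of a $2$-path}

A $2$-path is a square whose two vertical sides are constant.

\begin{definition}
Let $(A,B)$ be a $2$-connection. The holonomy of a path $\gamma$ is $\Hol(\gamma)=g_\gamma(1)$, where
\[\dot g_\gamma=-A(\dot\gamma)\,g_\gamma,\qquad g_\gamma(0)=\id .\]
The holonomy of a $2$-path $\Gamma$ is $\Hol(\Gamma)=h(1)$, where $h:I\to\GL^{-1}(V)$ starts at the unit $0$ and solves the left invariant equation
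\[
\dot h=\xi+h[\partial,\xi],\qquad \xi(s)=\int_0^1g_{\Gamma_s}(t)^{-1}\,B(\partial_t\Gamma,\partial_s\Gamma)\,g_{\Gamma_s}(t)\,dt .
\]
\end{definition}

For flat $(A,B)$ this assignment is a representation of the fundamental $2$-groupoid \cite{BaezS,Picken,SW}. That is, it respects units and compositions, is invariant under homotopies of $2$-paths relative to the boundary, and satisfies $\id+[\partial,\Hol(\Gamma)]=\Hol(\Gamma_0)^{-1}\Hol(\Gamma_1)$. The set of such assignments is $\Rep(\pi_{\le2}(M),\GL(V))$. These properties play no role in the computations below.

Comparing differential equations, we see that
\begin{equation}\label{onehol}
g_\gamma(t)^{-1}=U_\gamma(0,t),\qquad\text{and so}\qquad \Hol(\gamma)=U(\gamma)^{-1}.
\end{equation}

\begin{lemma}[cf.\ \cite{AC,CFM,AS2}]\label{surface}
For every $2$-connection $(A,B)$ and every $2$-path $\Gamma$,
\[
\Hol(\Gamma)\,U(\Gamma_1)=\int_{I^2}L(p)\,B(\partial_t\Gamma,\partial_s\Gamma)\,H(p,e)\,dp .
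\]
\end{lemma}

\begin{proof}
Put $u(s)=U(\Gamma_s)$. Transport along the vertical sides is trivial, so for $p=(t,s)$ we have
\[L(p)=g_{\Gamma_s}(t)^{-1},\qquad H(p,e)=H(p,(1,s))=g_{\Gamma_s}(t)\,u(s).\]
The claim thus reads $h(1)u(1)=\int_0^1\xi u\,ds$. Equation (\ref{rect}) at $q=(1,s)$ says that $u(0)-u(s)=\int_0^s[\partial,\xi]\,u$. Consequently
\[\frac{d}{ds}(hu)=(\xi+h[\partial,\xi])\,u-h\,[\partial,\xi]\,u=\xi u,\]
and the claim follows from $h(0)=0$.
\end{proof}

\section{Comparison of the two holonomies}

\subsection{The truncations}

\begin{definition}[{\cite[\S4.1, \S4.2]{AS2}}]
The truncation of a flat superconnection $\alpha$ is $\T\alpha=(\alpha^1,-\pi\circ\alpha^2)$. The truncation of a representation up to homotopy $\beta$ takes the following values on paths and $2$-paths:
\[
(\T\beta)(\gamma)=\beta^1(\gamma^{-1}),\qquad
(\T\beta)(\Gamma)=\pi\big(\beta^2(\Glow)-\beta^2(\Gup)\big)\,\beta^1(\Gamma_1^{-1}).
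\]
\end{definition}

\begin{remark}
Equation (\ref{flat}) for $n=1,2$ says that $\T\alpha$ is a $2$-connection, and the image under $\pi$ of the equation for $n=3$ says that it is flat.

In \cite[\S4.2]{AS2} the second truncation is considered for those $\beta$ for which $\beta^2$ vanishes on simplices of rank at most one, and it is shown there to produce representations of $\pi_{\le2}(M)$. By (\ref{series}), $\int\alpha$ is of this kind. We do not rely on that result. We show that $\T\int\alpha$ and the holonomy of $\T\alpha$ take the same value on every path and every $2$-path, so the former is a representation because the latter is.
\end{remark}

\subsection{Changing the order of integration}

\begin{theorem}[Arias Abad-Sch\"atz]\label{main}
Let $M$ be a smooth manifold and $(V,\partial)$ a finite dimensional cochain complex. Then $\T\circ\int=\Hol\circ\T$ on $\Rep_\infty(TM,V)$.
\end{theorem}

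Fix $\alpha$ and let $\beta=\int\alpha$. On a path $\gamma$ both sides take the value $U(\gamma)^{-1}$, by (\ref{onehol}). For a square $\Gamma$ consider the following elements of $\End^{-1}(V)$:
\[
X=\beta^2(\Glow)-\beta^2(\Gup),\qquad Z=\int_{I^2}L(p)\,b(p)\,H(p,e)\,dp .
\]
If $\Gamma$ is a $2$-path, then $(\T\beta)(\Gamma)=\pi(X)\,U(\Gamma_1)^{-1}$ by definition, while the holonomy of $\T\alpha$ is $\pi(Z)\,U(\Gamma_1)^{-1}$ by Lemma \ref{surface}. The theorem therefore follows from the next statement.

\begin{proposition}\label{key}
Let $S=\{(p,q)\in I^2\times\Delta_2:\ p\le q\}$. For every square $\Gamma$ in $M$,
\[
X-Z=[\partial,W],\qquad\text{where}\quad W=\int_S L(p)\,b(p)\,H(p,q)\,b(q)\,D(q)\,dp\,dq\ \in\End^{-2}(V).
\]
\end{proposition}

\begin{proof}
Put $Y=\int_{I^2}L(p)\,b(p)\,D(p)\,dp$. By Lemma \ref{simplex} and the definition of $Z$,
\begin{align*}
X-Y&=\int_{\Delta_2}\big(H(o,q)-L(q)\big)\,b(q)\,D(q)\,dq,\\
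Z-Y&=\int_{I^2}L(p)\,b(p)\,\big(H(p,e)-D(p)\big)\,dp .
\end{align*}
Insert (\ref{rect}) in the first line and (\ref{trap}) in the second. The integrands are bounded, so by Fubini's theorem both lines become integrals over $S$. Subtracting them, we get
\[
X-Z=\int_SL(p)\,\Big(f(p)\,H(p,q)\,b(q)-b(p)\,H(p,q)\,f(q)\Big)\,D(q)\,dp\,dq .
\]
Now $L$, $H$ and $D$ commute with $\partial$, while $b$ is odd and $[\partial,b]=f$ by (\ref{b}). By the Leibniz rule the right hand side is $[\partial,W]$.
\end{proof}

The picture shows the path along which the integrand of $W$ is transported, together with the two ways of slicing $S$.

\begin{center}
\begin{tikzpicture}[scale=3.6]
\fill[gray!25] (0,0) rectangle (0.75,0.5);
\fill[gray!25] (2.05,0.2)--(2.6,0.2)--(2.6,1)--(2.05,0.45)--cycle;
\foreach \x in {0,1.6}{
\begin{scope}[shift={(\x,0)}]
\draw (0,0) rectangle (1,1);
\draw[dotted] (0,0)--(1,1);
\draw[ultra thick] (0,0)--(0,0.2)--(0.75,0.2)--(0.75,0.75)--(1,1);
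\fill (0.45,0.2) circle (0.02);
\fill (0.75,0.5) circle (0.02);
\node[below] at (0.45,0.19) {$p$};
\node[right] at (0.76,0.5) {$q$};
\node[left] at (0,0) {$o$};
\node[right] at (1,1) {$e$};
\end{scope}}
\node at (0.5,-0.13) {\small $q$ fixed: the domain of (\ref{rect})};
\node at (2.1,-0.13) {\small $p$ fixed: the domain of (\ref{trap})};
\end{tikzpicture}
\end{center}

\begin{remark}
The computation used Equation (\ref{flat}) only for $n=1$ and $n=2$. Hence the series (\ref{series}) computes in the same way the surface holonomy of any $2$-connection $(A,B)$ with values in $\gl(V)$, flat or not: take $\alpha^1=A$ and let $\alpha^2$ be any lift of $-B$ to $\End^{-1}(V)$.
\end{remark}

\end{document}
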